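\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\ch{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{(0,2)-Deformations of Abelian and Non-Abelian Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
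We compare first order deformations of the tangent sheaf of a crepant resolution of $\CC^3/G$ with the singlets of the orbifold conformal field theory. For every finite abelian $G\subset SL(3,\CC)$, with no assumption on the singular locus, we prove that Aspinwall's count on the $G$-Hilbert scheme equals the singlet count in each torus weight, and that the $G$-Hilbert scheme has the fewest deformations in each weight. We find the exact excess for every other resolution. We then show that both the matching and the minimality fail for the non-abelian group $\Delta(27)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G\subset SL(3,\CC)$ be finite, and let $X$ be a crepant resolution of $\CC^3/G$. The first order deformations of its tangent bundle $\cT$ form the space $\ext^1(\cT,\cT)$. String theory relates these deformations to certain massless states of the orbifold, called singlets \cite{DHVW}. The singlets depend only on $G$, while the deformations can change under a flop, so one has to ask which resolution, if any, gives the right count.

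Aspinwall \cite{Asp} conjectured that the $G$-Hilbert scheme does, and suggested that it minimizes the number of deformations. For abelian $G$ he counts with $\ext^1(\cD,\cD)$, where $\cD$ is a direct sum of sheaves to which $\cT$ degenerates (see Section 4). This count includes the blow-up modes and the framing at infinity. Gaines \cite{Gaines} proved the matching and the minimality for $G=\ZZ_r$ with $r$ prime, by an argument designed for isolated singularities. Aspinwall and Gaines \cite{AG} use this result for isolated abelian quotients, and study the excess of other resolutions in terms of worldsheet instantons. Non-isolated singularities were set aside in \cite{Gaines} because the count becomes infinite.

The count is still finite in each weight of the torus. Write $M$ for the lattice of weights, $V_m$ for the weight $m$ part of a representation $V$, and $s(m)$ for the number of singlets of weight $m$. Our first result covers all abelian groups.

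\begin{theorem}\label{main}
Let $G\subset SL(3,\CC)$ be any finite abelian group, and let $Y$ be its $G$-Hilbert scheme. Each toric crepant resolution $X$ has a finitely supported function $e_X\colon M\to\ZZ_{\geq0}$, given explicitly in \eqref{excess}, such that $e_Y=0$ and the following hold for all $m\in M$.
\begin{enumerate}
\item $\dim\ext^1(\cD_X,\cD_X)_m=s(m)+e_X(m)$.
\item $\dim\ext^1(\cT_X,\cT_X)_m-\dim\ext^1(\cT_Y,\cT_Y)_m$ equals $e_X(m)$, unless two coordinates of $m$ are $-1$, in which case it equals $0$.
\end{enumerate}
In particular, in every weight $Y$ matches the singlet count and has the fewest deformations.
\end{theorem}

The conjecture in \cite{Asp} places no restriction on $G$. For a general group we grade by degree, using the scalar action of $\CC^*$ on $\CC^3$. Our second result shows that the word ``abelian'' cannot be removed.

\begin{theorem}\label{counter}
Let $G=\Delta(27)$, with $G$-Hilbert scheme $Y$. There is a projective crepant resolution $X$ of $\CC^3/G$ such that $\ext^1(\cT_Y,\cT_Y)$ and $\ext^1(\cT_X,\cT_X)$ have the same dimension in every degree other than $-3$, while
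$$\dim\ext^1(\cT_Y,\cT_Y)_{-3}=16,\qquad \dim\ext^1(\cT_X,\cT_X)_{-3}=8 .$$
The orbifold has exactly $8$ singlets of degree $-3$. Thus $Y$ is not minimal, and it has more deformations than the conformal field theory predicts.
\end{theorem}

The proof of Theorem \ref{main} compares all triangulations at once, by following the slopes of the edges that cross a fixed line. Along the way we find exactly which resolutions achieve the minimum, and we obtain a formula for $h^1(\End\cT)$ on resolutions of compact orbifolds. The last sections also measure the difference between counting with $\cT$ and with $\cD$, and show that the correspondence holds for all finite subgroups of $SO(3)$.

\section{Crepant Resolutions of an Abelian Orbifold}

\subsection{The Junior Triangle}
Through Section 7 the group $G$ is abelian and acts diagonally on the coordinates $x_1,x_2,x_3$. Let $M\subset\ZZ^3$ be the lattice of exponents of invariant Laurent monomials, and let $N\supset\ZZ^3$ be its dual. Let $\Delta$ be the triangle whose vertices $u_1,u_2,u_3$ are the standard basis vectors. The other lattice points of $\Delta$ are the \emph{junior} elements $\nu=(\nu_1,\nu_2,\nu_3)$, with $0\leq\nu_i<1$ and $\sum\nu_i=1$, which act with eigenvalues $\exp(2\pi i\nu_j)$. We also label them $\alpha,\beta$. A junior element fixes only the origin exactly when it lies in the interior of $\Delta$.

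A weight $m=(m_1,m_2,m_3)\in M$ is a function on $\Delta$, with $m(u_i)=m_i$. Write $\eps_i$ for the exponent of $x_i$, and put
$$\one=(1,1,1),\qquad m^*=-\one-m .$$
We call $m$ \emph{forward} if exactly one coordinate is negative, and \emph{backward} if exactly two are. The map $m\mapsto m^*$ exchanges these types. We call $m$ \emph{axial} if it is a negative multiple of some $\eps_i$.

A toric crepant resolution $X$ is given by a triangulation of $\Delta$ using all of its lattice points. We do not require $X$ to be projective. A lattice point $a$ gives a divisor $D_a$, and we abbreviate $D_{u_i}$ to $D_i$. An edge $ab$ gives a curve $C_{ab}=D_a\cap D_b$. The curve is compact unless the edge lies in $\partial\Delta$, and we call the edge compact as well.

\subsection{Cohomology of Toric Divisors}
Put $\cN_a=\cO_{D_a}(D_a)$. Since the volume form has weight $\one$, adjunction gives $H^p(\cN_a)_m=H^p(\omega_{D_a})_{m+\one}$.

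\begin{lemma}\label{cohom}
The following hold for every triangulation.
\begin{enumerate}
\item $\cO$ and $\cO(D_j-D_i)$ have no higher cohomology.
\item $\cO_{D_a}$ has no higher cohomology. Its sections have the weights $m\geq0$ with $m(a)=0$, each once.
\item The cohomology of $\cN_a$ does not depend on the triangulation. If $\alpha$ is interior, $\cN_\alpha$ has only $H^2$, a line of weight $-\one$. If $\alpha$ is junior with $\nu_k=0$, then $\cN_\alpha$ has only $H^1$, with the weights $n\eps_k-\one\in M$ for $n\geq1$, each once.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 9.1.3]{CLS}, $H^p(\cO(\sum k_aD_a))_m$ is the reduced cohomology in degree $p-1$ of the full subcomplex on the points $a$ with $m(a)+k_a<0$. For $\cO(D_j-D_i)$, these are the lattice points where the affine function $m+\frac12+t(\eps_j-\eps_i)$ is negative, with $t$ slightly larger than $\frac12$. The subcomplex is then a deformation retract of a convex set, so it is empty or contractible. The case $i=j$ gives $\cO$.

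The cohomology of $\cO$ and of $\omega$ on a smooth surface is unchanged by blowing up a point. Up to toric blow-ups and blow-downs, $D_a$ is $\PP^2$ if $a$ is interior, and is a fixed resolution of a cyclic quotient singularity if $a$ is a vertex. If $a$ is junior with $\nu_k=0$, it is $\PP^1\times\mathbb{A}^1$, where the coordinate on $\mathbb{A}^1$ is the least invariant power of $x_k$. Parts (2) and (3) follow.
\end{proof}

\subsection{Arrows}
An \emph{arrow} $a\to b$ \emph{of weight} $m$ is an edge $ab$ with $m(a)=0$, $m(b)=-1$, and $m(c)\geq0$ for each triangle $abc$ of the triangulation. These are essentially the arrows of the quivers in \cite{Asp,AG}, labeled by their weights. The weight of an arrow is always forward or backward. Using the one or two affine charts of $C_{ab}$, we find
\begin{equation}\label{curve}
\begin{aligned}
h^0(C_{ab},\cO(D_b))_m&=1&&\text{if $a\to b$ is an arrow of weight $m$,}\\
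h^1(C_{ab},\cO(D_b))_m&=1&&\text{if $ab$ is compact and $b\to a$ is an arrow of weight $m^*$,}
\end{aligned}
\end{equation}
and these dimensions are zero otherwise.

\begin{lemma}\label{tail}
An arrow $a\to b$ on a compact edge has $a\in\partial\Delta$ if and only if its weight $m$ is axial.
\end{lemma}

\begin{proof}
The two triangles on $ab$ cover a neighborhood of $a$ in the half-plane $m\leq0$. If $a\in\partial\Delta$, convexity forces $m\leq0$ on $\Delta$, with $m=0$ along a side. So $m$ is axial. The converse is immediate from $m(a)=0$.
\end{proof}

Our running example is $G=\frac16(1,2,3)$, which has a non-isolated singularity. The junior points are
$$u_4=\tfrac16(1,2,3),\quad u_5=\tfrac16(2,4,0),\quad u_6=\tfrac16(3,0,3),\quad u_7=\tfrac16(4,2,0).$$
In the $G$-Hilbert scheme the compact edges join $u_4$ to each of $u_2,u_3,u_5,u_6,u_7$, and $u_6$ to $u_7$. They carry four arrows: $u_4\to u_2$ of weight $(2,-1,0)$, two arrows $u_4\to u_3$ of weights $(3,0,-1)$ and $(1,1,-1)$, and $u_5\to u_4$ of weight $(0,0,-2)$.

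\section{Computing Singlets}

We recall the rule of \cite{AMP,Asp} for the twisted sector of a junior element $\nu$. One starts from a state of energy $-\frac12$ and charge $-1$. On it act bosons $x_i,\rho_i$ and fermions $\gamma_i,\bar\gamma_i$ with the following quantum numbers, together with their higher modes, whose energies are larger by positive integers.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $x_i$ & $\rho_i$ & $\gamma_i$ & $\bar\gamma_i$\\ \hline
energy & $\nu_i$ & $1-\nu_i$ & $\frac12+\nu_i$ & $\frac12-\nu_i$\\ \hline
charge & $0$ & $0$ & $-1$ & $1$\\ \hline
weight & $\eps_i$ & $-\eps_i$ & $\eps_i$ & $-\eps_i$\\ \hline
\end{tabular}
\end{center}
If $\nu_i>\frac12$ then $\bar\gamma_i$ lowers the energy, and the resulting state is the vacuum used in \cite{Asp,Gaines}. We apply the same rule when $\nu_k=0$. In that case $x_k$ is a zero mode, and contributes the polynomial functions on the fixed line.

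A \emph{singlet} is a state of energy $0$ and charge $0$ that is invariant under the centralizer of $\nu$. There is one sector for each junior conjugacy class. For abelian $G$, invariance means that the weight lies in $M$, and $s(m)$ is the number of singlets of weight $m$ in all sectors.

\begin{proposition}\label{singlets}
The states of energy $0$ and charge $0$ in the sector $\nu$ have the following weights in $\ZZ^3$.
\begin{enumerate}
\item[(a)] Each $m\geq0$ with $m(\nu)=0$, three times.
\item[(b)] Each forward $m$, with $m_i<0$ and $m(\nu)=m_i+1$, once.
\item[(c)] If $\nu_k=0$, the weight $n\eps_k-\one$, twice for $n=1$ and three times for $n\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
A state of charge $0$ has $r$ modes of type $\gamma$ and $r+1$ of type $\bar\gamma$. Since $\sum\nu_i=1$, its energy is at least $r-1$ plus the sum of the $\nu_k$ over its $\gamma$ modes. So $r\leq1$. The case $r=1$ gives only $x_k^l\bar\gamma_i\bar\gamma_j\gamma_k$, with $i,j,k$ distinct and $\nu_k=0$. Its weight is $(l+2)\eps_k-\one$.

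If $r=0$, the state is $\bar\gamma_i$ times bosons of total energy $\nu_i<1$, so no higher modes occur. There are three cases.
\begin{itemize}
\item If $x_i$ occurs, the remaining bosons are zero modes. For each $i$ this gives the weights in (a) once.
\item If $\rho_j$ occurs with $j\neq i$, then $1-\nu_j=\nu_i+\nu_k$ forces $\nu_k=0$. The state is $x_k^l\rho_j\bar\gamma_i$, of weight $(l+1)\eps_k-\one$. The two orders of $i,j$, together with the states having $r=1$, give (c).
\item Otherwise the state is $x_j^{m_j}x_k^{m_k}\rho_i^{-1-m_i}\bar\gamma_i$, of forward weight $m$. Its energy is $m(\nu)-m_i-1$, which gives (b).\qedhere
\end{itemize}
\end{proof}

For interior $\nu$ this is the list in \cite{Gaines}. In the running example, the sector $u_4$ has three singlets of weight $0$, and four more whose weights are those of the four arrows above.

\section{Splitting the Tangent Sheaf}

Aspinwall \cite{Asp} writes $\cT$ as an extension of $\bigoplus_\alpha\cN_\alpha$ by $\bigoplus_i\cO(D_i)$, and counts deformations using
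$$\cD=\bigoplus_{i=1}^3\cO(D_i)\oplus\bigoplus_{\alpha\text{ junior}}\cN_\alpha .$$
To express the answer we need four numbers. Let $R(m)$ be the number of arrows of weight $m$, and let $R^c(m)$ be the number of those on compact edges. If $m$ is forward with $m_i<0$, let $L(m)$ be the number of lattice points $u\in\Delta$ with $m(u)=m_i+1$, and let $L^c(m)$ be the number of those not on the two sides through $u_i$. If $m$ is not forward, put $L(m)=L^c(m)=0$.

\begin{proposition}\label{extD}
For every $m\in M$, we have $\dim\ext^1(\cD,\cD)_m=s(m)+R(m)-L(m)$.
\end{proposition}

\begin{proof}
The resolution $\cO\to\cO(D_a)$ of $\cN_a$ gives
\begin{equation}\label{rhom}
\mathbf{R}\Hom(\cN_a,\cE)=\mathbf{R}\Gamma(D_a,\cE\otimes^{\mathbf{L}}\cO_{D_a})[-1].
\end{equation}
With Lemma \ref{cohom}, this shows that $\ext^1(\cO(D_i),\cO(D_j))$ and $\ext^1(\cN_\alpha,\cN_\alpha)$ vanish. For $\alpha\neq\beta$, the group $\ext^1(\cN_\alpha,\cN_\beta)=H^0(C_{\alpha\beta},\cO(D_\beta))$ counts the arrows $\alpha\to\beta$. Here and below the curve is empty if the two points are not joined.

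Next, $\ext^1(\cN_\alpha,\cO(D_i))=H^0(D_\alpha,\cO(D_i))$ is an extension of $H^0(C_{\alpha u_i},\cO(D_i))$ by $H^0(\cO_{D_\alpha})$. It contributes the arrows $\alpha\to u_i$ and one copy of $H^0(\cO_{D_\alpha})$. As $i$ varies, the three copies match the singlets of type (a).

Finally, $\ext^1(\cO(D_i),\cN_\alpha)=H^1(\cN_\alpha(-D_i))$ lies in the exact sequence
$$0\to H^0(C_{\alpha u_i},\cO(D_\alpha))\to H^1(\cN_\alpha(-D_i))\to H^1(\cN_\alpha)\to H^1(C_{\alpha u_i},\cO(D_\alpha)).$$
The first term counts the arrows $u_i\to\alpha$. If $\alpha$ is interior, the third term is zero. If $\alpha\in\partial\Delta$, the last map is onto, because $H^2$ vanishes on the non-complete surface $D_\alpha$. By \eqref{curve} and Lemma \ref{tail}, its target can then be non-zero only in the weight with $m^*=-\eps_i$. If $\eps_i\in M$, all junior points lie on the side opposite $u_i$, and each one does carry an arrow $\alpha\to u_i$ of weight $-\eps_i$. So we get three copies of $H^1(\cN_\alpha)$, less one dimension in the weight $\eps_i-\one$ when this lies in $M$. These match the singlets of type (c).

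We have now counted every arrow except those between two vertices of $\Delta$. An arrow $u_j\to u_i$ of weight $m$ exists exactly when $m_i=-1$, $m_j=0$ and $m_k\geq0$. Indeed, if $m_k<0$ then $m<0$ away from $u_j$. If $m_k\geq0$, then $m\geq0$ at every lattice point other than $u_i$, and the side $u_iu_j$ is an edge since $m$ changes by $1$ along it. So the omitted arrows correspond to the vertices counted by $L(m)$. The remaining points counted by $L(m)$ are the singlets of type (b).
\end{proof}

\section{Counting Arrows}

The following identity holds for every triangulation, and is the source of the lower bound.

\begin{lemma}\label{crossing}
If $m$ is forward, then $R(m)-R^c(m^*)=L(m)$ and $R^c(m)-R(m^*)=L^c(m)$.
\end{lemma}

\begin{proof}
Let $m_i<0$. The segment $\Delta\cap\{m=-\frac12\}$ joins the two sides through $u_i$ and contains no lattice point. Let $E_0,\dots,E_\ell$ be the edges that it meets, in order. Let $w_t$ be the vector along $E_t$, directed so that $m(w_t)>0$. Every arrow of weight $m$ or $m^*$ lies on some $E_t$ with $m(w_t)=1$.

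Fix a lattice vector $v$ parallel to $\Delta$ with $m(v)=1$. Choose a lattice coordinate $n$ on the plane of $\Delta$ that is constant in the direction $v$ and increases along the segment. Then $(n,m)$ are lattice coordinates. Let $\sigma_t\in\{-1,0,1\}$ be the sign of $n(w_t)$, so that $\sigma_t=0$ exactly when $w_t=v$. Two consecutive vectors span a basic triangle, so
$$|n(w_t)m(w_{t+1})-n(w_{t+1})m(w_t)|=1 .$$
Hence consecutive signs are never both zero, and are never $1$ and $-1$.

Suppose $\sigma_t=0$, and write $E_t=ab$ with $m(a)=0$ and $m(b)=-1$. If $t<\ell$, the next triangle $abd$ has $n(d)>n(a)$. Then $w_{t+1}=d-b$ if $m(d)\geq0$, and $w_{t+1}=a-d$ otherwise. So $\sigma_{t+1}=1$ exactly when $m(d)\geq0$. In the same way, if $t>0$ and $abc$ is the previous triangle, then $\sigma_{t-1}=-1$ exactly when $m(c)\geq0$. Therefore $a\to b$ is an arrow of weight $m$ exactly when the sequence $\sigma$ increases at each step adjacent to $t$. Likewise $b\to a$ is an arrow of weight $m^*$ exactly when $\sigma$ decreases at each such step.

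Let $p,p^*$ be the numbers of arrows of weights $m,m^*$ on compact edges parallel to $v$, and let $q,q^*$ be the corresponding numbers for boundary edges. Each non-constant step of $\sigma$ has exactly one zero end. Summing the steps gives
$$\sigma_\ell-\sigma_0=2p+q-2p^*-q^*.$$
Also $z=q+q^*$ is the number of zeros among $\sigma_0,\sigma_\ell$. Thus
$$(p+q)-p^*=\tfrac12(\sigma_\ell-\sigma_0+z),\qquad p-(p^*+q^*)=\tfrac12(\sigma_\ell-\sigma_0-z).$$

The vectors $w_0$ and $w_\ell$ point away from $u_i$ along the two sides. So $(\sigma_\ell-\sigma_0,z)$ is $(2,0)$ if $u_i+v$ lies strictly inside the angle at $u_i$, is $(1,1)$ if it lies on the boundary of this angle, and is $(0,0)$ otherwise. A point $u_i+v$ of the angle lies in $\Delta$, because $m(u_i+v)=m_i+1\leq0$. Summing over $v$ proves both formulas.
\end{proof}

We define the \emph{excess} $e_X(m)=R(m)-L(m)$. By Lemma \ref{crossing}, applied to $m$ or to $m^*$,
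\begin{equation}\label{excess}
e_X(m)=R^c(m^*)-L^c(m^*)=
\begin{cases}
R^c(m^*)&\text{if $m$ is forward,}\\
R(m)&\text{if $m$ is backward,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $0\leq e_X(m)\leq R^c(m^*)$. Compact edges carry finitely many arrows, so $e_X$ has finite support. Together with Proposition \ref{extD}, this proves Theorem \ref{main}(1) and identifies all the resolutions that match.

\begin{corollary}
The total excess $e(X)=\sum_me_X(m)$ is the number of arrows of backward weight, with those on compact edges counted twice. So $\ext^1(\cD,\cD)$ matches the singlets in every weight if and only if $X$ has no such arrow. If the singularity is isolated, $e(X)$ is even.
\end{corollary}

For the last claim, boundary edges then join two vertices of $\Delta$, and we saw above that their arrows have forward weight. Evenness was observed in \cite{AG} for flops inside a regular tessellation. It can fail for non-isolated singularities. In the running example, replacing the edge $u_4u_7$ by $u_5u_6$ creates a single backward arrow, namely $u_7\to u_5$ of weight $(1,-2,-1)$, and the excess is $1$.

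\section{The $G$-Hilbert Scheme}

The $G$-Hilbert scheme $Y$ parameterizes $G$-clusters, which are the invariant subschemes of $\CC^3$ whose coordinate ring is the regular representation. We need one consequence of Nakamura's description of its charts \cite{Nak}, \cite[Theorem 5.1]{CR}. For each triangle of $Y$, the basis of $M$ dual to its vertices can be numbered $B_1,B_2,B_3$ so that one of the following holds.
\begin{center}
\emph{Up}: $B_i(u_j)\leq0$ for all $i\neq j$.\qquad\qquad
\emph{Down}: $B_i(u_j)\geq1$ for all $i\neq j$.
\end{center}
Since $\sum B_i=\one$, we have $B_j(u_j)\geq1$ in the first case and $B_j(u_j)\leq-1$ in the second.

\begin{proposition}\label{hilb}
The excess $e_Y$ is identically zero.
\end{proposition}

\begin{proof}
Let $a\to b$ be an arrow of weight $m$ on a compact edge, with triangles $abc$ and $abd$. Let $(A,B,C)$ and $(A',B',C')$ be the bases dual to $(a,b,c)$ and $(a,b,d)$. Then $C'=-C$ and
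\begin{equation}\label{twocharts}
m=-B+m(c)C=-B'+m(d)C'.
\end{equation}
So $B'=B-kC$, where $k=m(c)+m(d)\geq0$.

Suppose $abc$ is down. Then $C'$ is positive at only one vertex $u$ of $\Delta$, so $abd$ is up, and $B'(u)\leq0$. But $C(u)\leq-1$ and $B(u)\geq1$, which gives $B'(u)\geq1$. This contradiction, and its analogue for $abd$, show that both triangles are up.

We may therefore number the vertices so that $C(u_1)>0$, $C'(u_2)>0$ and $C(u_3)=0$. Then $B(u_1)\leq0$ and $B'(u_2)\leq0$, so \eqref{twocharts} gives $m_1,m_2\geq0$. Hence $m$ is forward with $m_3<0$. The equation $C(u_3)=0$ says that the line $ab$ passes through $u_3$.

This line meets the interior of $\Delta$, so the lattice point $u_3+(a-b)$ is one of those counted by $L^c(m)$. The point determines the line, and the line together with $m$ determines the arrow. Thus $R^c(m)\leq L^c(m)$ for all $m$. By \eqref{excess} we get $e_Y\leq0$, and so $e_Y=0$.
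\end{proof}

\section{Deformations of the Tangent Sheaf}

\subsection{Proof of Theorem \ref{main}}
It remains to treat $\ext^1(\cT,\cT)=H^1(\End\cT)$. Coherent sheaves on $X$ have no $H^3$, so it is enough to control $H^0$, $H^2$ and the Euler characteristic. We use the standard equivariant sequences
\begin{equation}\label{log}
0\to N\otimes\cO\to\cT\to\bigoplus_a\cN_a\to0,\qquad
0\to\Omega\to M\otimes\cO\to\bigoplus_a\cO_{D_a}\to0 .
\end{equation}
Let $n_0$ be the number of interior lattice points. Lemma \ref{cohom} gives $H^2(\Omega)=0$ and $h^2(\cT)=n_0$.

\begin{proposition}\label{H2}
The space $H^2(X,\End\cT)_m$ is dual to $\bigoplus_{\alpha\text{ interior}}H^0(D_\alpha,\cT_{D_\alpha})_{m^*}$. Its dimension is $2n_0$ if $m^*=0$, is $0$ if $m^*$ is axial, and is $R^c(m^*)$ otherwise.
\end{proposition}

\begin{proof}
Tensor the first sequence in \eqref{log} with $\Omega$. This gives $H^2(\End\cT)=\bigoplus_aH^2(\Omega\otimes\cN_a)$, and only the compact divisors contribute. By Serre duality, $H^2(\Omega\otimes\cN_\alpha)_m$ is dual to $H^0(\cT|_{D_\alpha})_{m^*}$. The latter equals $H^0(\cT_{D_\alpha})_{m^*}$, because $H^0(\cN_\alpha)=0$.

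Now apply the analogue of \eqref{log} to the surface $D_\alpha$. By \eqref{curve}, $H^0(\cT_{D_\alpha})$ has the weight $0$ twice, and one further dimension for each arrow leaving $\alpha$. (These arrows are the roots of Demazure \cite{Dem}.) Lemma \ref{tail} completes the count.
\end{proof}

Any two triangulations give varieties that agree outside codimension two, so $H^0(\End\cT)$ does not depend on $X$. For the Euler characteristic, write $[\cT]=3[\cO]+\sum_a[\cN_a]$ and use \eqref{rhom}. The pairs $(\cN_a,\cN_b)$ with $a\neq b$ contribute
$$-\sum_{a\neq b}\chi(C_{ab},\cO(D_b))_m=R^c(m^*)-R(m)=L^c(m^*)-L(m).$$
All other pairs contribute multiples of $\chi(\cO)_m$, $\chi(\cO_{D_a})_m$ and $\chi(\cN_a)_m$. So $\chi(\End\cT)_m$ does not depend on $X$ either, and
$$h^1(X,\End\cT)_m-h^1(Y,\End\cT)_m=h^2(X,\End\cT)_m-h^2(Y,\End\cT)_m .$$
By Propositions \ref{hilb} and \ref{H2}, the right side is $e_X(m)$ unless $m^*$ is axial, when it is zero. If $m^*$ is axial, two coordinates of $m$ are $-1$. For any other weight with two coordinates $-1$, we have $e_X(m)=0$. This finishes the proof of Theorem \ref{main}. \qed

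\subsection{Deformations Supported over the Origin}
Complex structure, blow-up and bundle modes are counted together by the self-dual bundle
$$\cF=\cT\oplus\Omega\oplus\End\cT .$$
The finite-dimensional space $H^2(X,\cF)$ is dual to $H^1$ with supports in the fiber over the origin. It is natural to compare it with the number $s_0$ of singlets in the sectors that fix only the origin. Let $\delta(G)$ be the number of those singlets that have axial weight.

\begin{corollary}\label{origin}
We have
$$h^2(X,\cF)=\sum_{\alpha\text{ interior}}(1+\dim\Aut D_\alpha)=s_0-\delta(G)+\sum_{m^*\text{ not axial}}e_X(m).$$
If the singularity is isolated, this equals $s_0+e(X)$.
\end{corollary}

\begin{proof}
For a forward weight that is not axial, $L^c$ counts only interior points. So the formula follows from Propositions \ref{singlets} and \ref{H2} and equation \eqref{excess}. If the singularity is isolated, the tail of an arrow on a compact edge cannot lie inside a side of $\Delta$, so no such arrow has axial weight. By \eqref{excess}, $L^c(m^*)$ and $e_X(m)$ then vanish whenever $m^*$ is axial.
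\end{proof}

So for non-isolated singularities, the count with $\cT$ itself can fall short of the count with $\cD$. In the running example $s_0=7$ and $\delta(G)=1$.

\subsection{Compact Orbifolds}
For isolated singularities the local count also gives a global formula. It includes the correction for broken gauge symmetry that appears in \cite{AP,Asp} as a Higgs mechanism.

\begin{corollary}
Let $Z$ be a projective threefold whose singular points $p$ are isolated and analytically isomorphic to $\CC^3/G_p$, with $G_p\subset SL(3,\CC)$ abelian. Let $U$ be its smooth locus, and let $X\to Z$ be a resolution that is toric and crepant over each $p$. Write $s_p,n_p,e_p$ for the local values of $s_0,n_0,e(X)$. Then
$$h^1(X,\End\cT)-h^0(X,\End\cT)=h^1(U,\End\cT)-h^0(U,\End\cT)+\sum_p(s_p-n_p+e_p).$$
In particular, $h^1(X,\End\cT)$ is smallest when each point is resolved by its $G$-Hilbert scheme.
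\end{corollary}

\begin{proof}
Let $E$ be the exceptional set. For the sheaf $\End\cT$ we have the exact sequence
$$0\to H^0(X)\to H^0(U)\to H^1_E(X)\to H^1(X)\to H^1(U)\to H^2_E(X).$$
The last map factors through $H^1$ of the punctured local spectra at the points $p$. These groups vanish, since the invariants of a free module on $\CC^3$ have depth $3$. By duality and Corollary \ref{origin}, $h^1_E=\sum_p(s_p-n_p+e_p)$. Finally, $h^0(X,\End\cT)$ does not depend on the resolution.
\end{proof}

For $T^6/\ZZ_3$ with its $27$ fixed points, this gives $h^1(X,\End\cT)=1+0-9+27\cdot8=208$.

\section{A Non-Abelian Counterexample}

Let $\omega=\exp(2\pi i/3)$. The group $G=\Delta(27)$ acts on $V=\CC^3$, and is generated by $g_0=\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation of the basis $b_0,b_1,b_2$. Its center is $\langle\omega\rangle$. Its irreducible representations are nine characters, which are trivial on the center, together with $V$ and $V^*$. The non-central elements form eight conjugacy classes, all with eigenvalues $1,\omega,\omega^2$.

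By \cite{BKR}, the scheme $Y$ of $G$-clusters is a crepant resolution. By \cite{IR}, the exceptional divisors of a crepant resolution correspond to the junior classes, and the compact ones to the classes fixing only the origin. Here the only such class is that of $\omega$. So every crepant resolution has exactly one compact divisor.

\subsection{The Singlets}
The sector $\omega$ has the states $x_j\bar\gamma_i$. They have degree $0$, and only their trace is invariant. Thus $s_0=1$.

A non-central sector has $\nu=(\frac23,\frac13,0)$, and its centralizer is generated by $\nu$ and $\omega$. In Proposition \ref{singlets}, types (a) and (c) have degree at least $-2$. Type (b) consists of $\bar\gamma_3$ and the states $x_2^ax_3^l\rho_1^{2-a}\bar\gamma_1$. So the only state of degree $-3$ is $\rho_1^2\bar\gamma_1$, which is invariant. The orbifold therefore has exactly eight singlets of degree $-3$.

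\subsection{Two Resolutions}
The group $G/\langle\omega\rangle$ acts on $\PP^2$ with isolated fixed points, and the quotient has four $A_2$ singularities. Its minimal resolution $\Sigma$ is a rational surface with $K_\Sigma^2=1$. The total space $X$ of $K_\Sigma$ is a projective crepant resolution of $V/G$, studied in \cite{CC}. A vector field on $\Sigma$ lifts to an invariant vector field on $\PP^2$. Since $V$ is irreducible, it follows that $H^0(\cT_\Sigma)=0$.

The compact divisor of $Y$ is different.

\begin{proposition}\label{fixed}
The fixed locus of $\CC^*$ on $Y$ consists of a divisor isomorphic to $\PP^2$ and eight isolated points. At each isolated point the local coordinates have degrees $3,3,-3$.
\end{proposition}

\begin{proof}
The fixed points are the homogeneous cluster ideals. Each contains the invariants $xyz$ and $x^3+y^3+z^3$, and so comes from an ideal $J$ of
$$B=\CC[x,y,z]/(xyz,\;x^3+y^3+z^3).$$
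The graded pieces of $B$ have dimensions $1,3,6,8,9,9,\dots$. It is the reduced coordinate ring of nine points of $\PP^2$, which form the orbit of $p=b_1-b_2$. Sending $f$ to the function $g\mapsto f(gp)$ embeds $B_d$ in the $9$-dimensional space
$$F_d=\{\varphi\colon G\to\CC \mid \varphi(\omega g)=\omega^d\varphi(g)\},$$
and $B_d=F_d$ for $d\geq4$. The space $B_3$ is spanned by the eight non-trivial characters $\chi$ of $G$. A graded quotient of $B$ is the regular representation exactly when it has dimension $9$ in each class of degrees mod $3$, and contains each character once.

\emph{The eight points.} Each $\chi\in B_3$ vanishes nowhere on $G$, so it is not a zero divisor. The quotient $B/(\chi)$ has graded dimensions $1,3,6,7,6,3,1$. In degree $6$ it has the character missing from degree $3$, so it is a cluster. Its ideal $I\subset\CC[x,y,z]$ is a complete intersection of two invariant cubics and a third cubic. An element of the tangent space $\Hom(I,\CC[x,y,z]/I)^G$ sends the first two to degree $0$ and the third to degree $6$. The tangent degrees are thus $-3,-3,3$, as required.

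\emph{The plane.} We have $B_4=F_4\cong V^*\otimes V$, the space of matrix coefficients of $V$. By Schur's lemma, its $3$-dimensional submodules are
$$U_v=\{g\mapsto\lambda(gv)\mid\lambda\in V^*\},\qquad [v]\in\PP^2 .$$
We claim that $B_1U_v\subset B_5$ has dimension $6$ for every $v\neq0$. This space consists of the functions $g\mapsto\lambda(g(p\otimes v))$ with $\lambda\in(V\otimes V)^*$. Its dimension is therefore that of the submodule $W\subset V\otimes V$ generated by $p\otimes v$.

Now $W$ is a sum of copies of $V^*$, so $\dim W=3\dim W^{g_0}$. The space $W^{g_0}$ is spanned by the $g_0$-invariant parts of the three cyclic shifts of $p\otimes v$. With $f_i=b_i\otimes b_{-i}$ and indices mod $3$, these are
$$v_{k+2}f_{k+1}-v_{k+1}f_{k+2},\qquad k=0,1,2 .$$
They are the rows of a non-zero skew-symmetric $3\times3$ matrix, which has rank $2$. This proves the claim.

It follows that $J_v=U_v\oplus B_1U_v\oplus B_{\geq6}$ has a quotient with graded dimensions $1,3,6,8,6,3$, which is a cluster. The Hilbert function is constant, so these ideals form a flat family and give an injective morphism $\PP^2\to Y$. The image is a component of the fixed locus, so it is smooth, and hence isomorphic to $\PP^2$.

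\emph{There are no others.} If $J$ is non-zero in degree $3$, it contains some $\chi$, and equals $(\chi)$ by comparing colengths. Otherwise $J$ is also zero in lower degrees, as $B$ has a linear form that is not a zero divisor. Then $B_0\oplus B_3$ already contains every character, so $J\supset B_{\geq6}$. The degree $4$ part of $J$ must have dimension $3$. Hence $J$ contains some $J_v$, and equals it.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
We first compute $H^2$ without using toric geometry.

\begin{lemma}\label{single}
Suppose a crepant resolution has a single compact divisor $D$, which is a smooth rational surface fixed pointwise by $\CC^*$. Then $H^2(\End\cT)\cong H^0(\cT_D)^*$, $H^2(\cT)\cong\CC$ and $H^2(\Omega)=0$, all in degree $-3$.
\end{lemma}

\begin{proof}
Let $\cE$ be one of the three bundles. Sheaves supported on curves have no $H^2$. So the theorem on formal functions gives $H^2(\cE)=\varprojlim H^2(\cE|_{nD})$. The normal bundle of $D$ is $K=K_D$. The successive layers $H^2(\cE|_D\otimes K^{-j})$, for $j\geq0$, are dual to $H^0(\cE^*|_D\otimes K^{j+1})$.

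Filter these bundles using $0\to\cT_D\to\cT|_D\to K\to0$, and recall that $\cT_D\otimes K=\Omega_D$. When $j=0$ there is a subbundle $\cT_D$ for $\cE=\End\cT$, and a subbundle $\cO_D$ for $\cE=\cT$. Every other graded piece is a direct summand of a positive tensor power of $\Omega_D$, and has no sections because $D$ is rational. Thus only these two subbundles contribute. Their sections have degree $0$, and duality shifts this by the degree $3$ of the volume form.
\end{proof}

Hence $H^2(X,\End\cT)=0$, while $H^2(Y,\End\cT)$ has dimension $8$ and lies in degree $-3$. The spaces $H^0(\End\cT)$ agree, since $X$ and $Y$ are isomorphic in codimension one.

Next we compare the series $\sum_d\chi(\End\cT)_d\,t^d$ by localization. Put $w=t^3$. A fixed rational surface $D$ with normal bundle $K$ contributes the series of the total space of $K$, which is
\begin{equation}\label{local}
\sum_{j\geq0}w^j\Bigl(w^{-1}\chi(\cT_D\otimes K^{2-j})+\chi\bigl((\cO\oplus\End\cT_D)\otimes K^{-j}\bigr)+w\,\chi(\cT_D\otimes K^{-1-j})\Bigr).
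\end{equation}
With $k=K\cdot K$, Riemann--Roch gives
$$\chi(\cT_D\otimes K^{-j})=\bigl((j+1)^2+1\bigr)k-10,\qquad
\chi\bigl((\cO\oplus\End\cT_D)\otimes K^{-j}\bigr)=\bigl(\tfrac52j(j+1)+5\bigr)k-43 .$$
So \eqref{local} has the form $\Psi(w)+k\Phi(w)$, where $\Psi$ does not depend on $D$ and
$$\Phi(w)=2w^{-1}+6+\sum_{j\geq1}\bigl(\tfrac92j(j+1)+8\bigr)w^j=\frac{2w^{-1}+5w+2w^3}{(1-w)^3}.$$
Each isolated fixed point of $Y$ contributes
$$\frac{(2w+w^{-1})(2w^{-1}+w)}{(1-w)^2(1-w^{-1})}=-\Phi(w).$$
The series for $Y$ is therefore $\Psi+9\Phi-8\Phi$, and the series for $X$ is $\Psi+\Phi$. They agree. It follows that $H^1(Y,\End\cT)$ exceeds $H^1(X,\End\cT)$ by $8$ in degree $-3$, and that the dimensions are equal in all other degrees.

Finally, the degree $-3$ part of $H^p(X,\End\cT)$ is $H^p(\Sigma,\Omega_\Sigma\otimes K_\Sigma)$. This vanishes for $p=0$ and $p=2$, and the Euler characteristic is $2-10=-8$. So the dimensions in degree $-3$ are $8$ for $X$ and $16$ for $Y$. \qed

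\medskip
The failure does not depend on how the count is set up. If $\cT_Y$ is an equivariant extension of two sheaves with direct sum $\cD$, the long exact sequences give $\dim\ext^1(\cD,\cD)_{-3}\geq16$. If instead we count only the deformations supported over the origin, Lemma \ref{single} gives
$$h^2(Y,\cF)=9,\qquad h^2(X,\cF)=1=s_0 .$$

\section{The Count for an Arbitrary Group}

We now show that, for any finite $G$, the whole discrepancy is carried by $H^2(\cF)$. Theorems \ref{main} and \ref{counter} do not depend on this section.

Let $X$ be a projective crepant resolution, and let $U$ be the complement of the exceptional set. Write $\ch$ for the generating series of a graded vector space. Deformations, together with changes of framing, are counted by
$$P_X(t)=\ch H^1(X,\cF)+\ch\bigl(H^0(U,\cF)/H^0(X,\cF)\bigr).$$
Let $S(t)$ count all singlets by degree, and let $S_0(t)$ count those in sectors fixing only the origin.

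We use the McKay correspondence for elliptic genera of Borisov and Libgober \cite{BL}, in the equivariant form due to Waelder \cite{Wae} (see also \cite{MW} for linear actions). It states that the graded Euler characteristic on $X$ of
$$\bigotimes_{n\geq1}\Lambda_{-yq^{n-1}}\Omega\otimes\Lambda_{-y^{-1}q^n}\cT\otimes S_{q^n}\Omega\otimes S_{q^n}\cT$$
is equal to
$$\frac1{|G|}\sum_{gh=hg}y^{\nu_1+\nu_2+\nu_3}\prod_{i=1}^3\prod_{n\geq0}
\frac{(1-yq^{n+\nu_i}\tau_i)(1-y^{-1}q^{n+1-\nu_i}\tau_i^{-1})}{(1-q^{n+\nu_i}\tau_i)(1-q^{n+1-\nu_i}\tau_i^{-1})}.$$
Here $\exp(2\pi i\nu_j)$, with $0\leq\nu_j<1$, and $\tau_j/t$ are the eigenvalues of $g$ and $h$ on a common eigenbasis.

\begin{proposition}
For every finite $G\subset SL(3,\CC)$,
$$P_X(t)-S(t)=\ch H^2(X,\cF)-t^{-3}S_0(t^{-1}).$$
In particular, if every element of $G$ has the eigenvalue $1$, for instance if $G\subset SO(3)$, then $P_X=S$ for every projective crepant resolution.
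\end{proposition}

\begin{proof}
Take the coefficient of $q^1y^0$. On $X$ we get the graded Euler characteristic of $\cF$. On the orbifold side, the sum over $h$ takes invariants of the centralizer of $g$. The term $g=1$ gives $\ch H^0(U,\cF)$.

For junior $g$, the monomials that contribute are those of Proposition \ref{singlets}. Each has an odd number of fermions, so these terms give $-S(t)$. Any other $g$ is the inverse of a junior element $\nu$ that fixes only the origin. A contributing monomial then has two fermions of total $q$-degree $\nu_j+\nu_k$, and bosons of total $q$-degree $\nu_i$. These monomials correspond to the states of the sector $\nu$, with each weight $m$ replaced by $m^*$. They give $t^{-3}S_0(t^{-1})$.

Rearranging proves the formula. Under the last hypothesis $S_0=0$ and $X$ has no compact divisor, so $H^2(X,\cF)=0$.
\end{proof}

For abelian $G$, Proposition \ref{H2} now shows that $S-P_Y$ is a sum of $\delta(G)$ monomials. For $\Delta(27)$ we get $P_X=S$ and $P_Y=S+8t^{-3}$. So the resolution $X$ of Section 8 matches the orbifold in every degree.

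\section{Future Directions}

We do not know whether the excess of the $G$-Hilbert scheme over the singlet count is unbounded among non-abelian groups. The groups $\Delta(3n^2)$ are natural candidates. It is also open whether every finite $G$ has some crepant resolution with $h^2(X,\cF)\leq s_0$. This holds for all abelian groups by Corollary \ref{origin}, and for $\Delta(27)$ by Section 8. A uniform construction of such resolutions would replace the $G$-Hilbert scheme in the $(0,2)$-McKay correspondence.

\end{document}
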